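# The joint range of Spearman's rho and the two Blest coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the set of all triples $(\rho(C),\nu(C),\nu(C^\top))$, where $C$ is a bivariate copula, $\rho$ is Spearman's rho and $\nu$ is Blest's rank correlation. Three planar projections of this set were found recently by Rockel. Up to symmetry, the set is described by one quartic inequality. It is strictly convex, has volume $8/33$, and each boundary point is attained by exactly one explicit copula. We also find all sharp linear inequalities between the three coefficients and prove a stability theorem with optimal exponent. For every sample size, we determine the convex hull of the attainable sample values.

## 1. Introduction

Let $(U,V)$ have copula $C$, and put $X=1-U$, $Z=1-V$. We identify $C$ with the law of $(X,Z)$. Spearman's rho, Blest's coefficient [1, 3], and Blest's coefficient of the transposed copula are

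$$
\rho=12\,\mathbb E[XZ]-3,\qquad \nu=12\,\mathbb E[X^2Z]-2,\qquad \nu^\top=12\,\mathbb E[XZ^2]-2;
$$

see [8, Lemma 2.1]. The symmetrized coefficient of Genest and Plante [3] is $\eta=(\nu+\nu^\top)/2$. We write $M$, $W$ and $\Pi$ for the comonotone, countermonotone and independence copulas.

### 1.1 Known results

The best previous results describe pairs of these coefficients.

- Rockel [8, Theorem 1.1] determined the $(\rho,\nu)$-region. It is given by $|\nu-\rho|\le 1-|\rho|-\frac34(1-|\rho|)^{4/3}$. In particular, $|\nu-\rho|\le\frac14$.
- Rockel [8, Theorem 1.2] determined the $(\eta,\nu)$-region, and hence the $(\nu,\nu^\top)$-region. For $\eta\ge-\frac34$ it is given by $|\nu-\eta|\le 1+\eta-2^{-1/3}(1+\eta)^{4/3}$, and for smaller $\eta$ by a parametric curve. In particular, $|\nu-\nu^\top|\le\frac{27}{64}$.
- Rockel [9, Theorem 1.1] then determined the $(\rho,\eta)$-region. It is given by $|\eta-\rho|\le 1-\rho-2^{-1/3}(1-\rho)^{4/3}$.

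In each case the extremal copulas are unique. Up to a constant factor, $\nu-\rho$ and $\nu^\top-\rho$ are also Legendre basis correlations. McNeil, Nešlehová and Smith [6] give sharp bounds for such correlations one at a time.

The pairwise regions do not determine the joint range. For example, $(\rho,\nu,\nu^\top)=(0.5,\,0.7,\,0.5)$ satisfies all the conditions above. It is not attainable, because Theorem 1 shows that $\rho=\nu^\top=\frac12$ forces $\nu\le\frac{11}{16}$. To our knowledge, the joint range has not been determined before.

### 1.2 New results

Put

$$
\Theta(C)=(\rho,\ \nu-\rho,\ \nu^\top-\rho),\qquad K=\{\Theta(C): C\text{ a copula}\},
$$

and write points of $\mathbb R^3$ as $(r,a,b)$. The set $K$ is convex because $\Theta$ is affine. With $\bar X=X-\frac12$ and $\bar Z=Z-\frac12$,

$$
\Theta(C)=12\,\bigl(\mathbb E[\bar X\bar Z],\ \mathbb E[\bar X^2\bar Z],\ \mathbb E[\bar X\bar Z^2]\bigr).
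$$

The maps $X\mapsto1-X$, $Z\mapsto 1-Z$ and $X\leftrightarrow Z$ therefore send $(r,a,b)$ to

$$
(-r,a,-b),\qquad(-r,-a,b),\qquad(r,b,a),\tag{1}
$$

respectively. They generate the symmetry group $G$ of the square, which has order 8. This group preserves $K$, Euclidean distance in $\mathbb R^3$, and the uniform distance between copulas. The wedge $\{a\ge b\ge0\}$ is a fundamental domain.

For $c,t\in[0,1]$, let $V_{c,t}$ be the copula under which $Z=T_{c,t}(X)$, where

$$
T_{c,t}(x)=\begin{cases}t-x/c,&0\le x<ct,\\ (x-ct)/(1-c),&ct\le x<t,\\ x,&t\le x\le1.\end{cases}
$$

For $s\in[0,1]$ we have, up to finitely many points,

$$
\{T_{c,t}\le s\}=I_s:=\bigl[\,c(t-s)_+,\ c(t-s)_++s\,\bigr].\tag{2}
$$

So $T_{c,t}$ preserves Lebesgue measure. Note that $V_{c,0}=M$, that $V_{1,1}=W$, and that $V_{1,t}$ equals its transpose.

**Theorem 1 (the joint range).** *The only points of $K$ with $|r|\ge1$ are $(1,0,0)$ and $(-1,0,0)$, attained only by $M$ and $W$. For $|r|<1$ put*

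$$
p=\max(|a|,|b|),\qquad q=\min(|a|,|b|),\qquad R=\begin{cases}1-r,&ab\ge0,\\1+r,&ab<0.\end{cases}
$$

*Then $(r,a,b)\in K$ if and only if*

$$
\boxed{\,R^4\le 2\,(R-q)^2\,(R+q-2p).\,}\tag{3}
$$

*Moreover:*

1. *If (3) is an equality, the point lies on $\partial K$ and exactly one copula attains it. For $a\ge b\ge0$ this copula is $V_{c,t}$ with $t=1-b/R$ and $c=R/(2t^3)$. The other cases follow from (1).*
2. *If (3) is strict, the point is interior and infinitely many copulas attain it.*
3. *The set $K$ is strictly convex and has volume $8/33$.*

For $\nu\ge\nu^\top\ge\rho$, inequality (3) reads

$$
(1-\rho)^4\le2\,(1-\nu^\top)^2\,(1-2\nu+\nu^\top).
$$

The marginals fix all pure moments, so Theorem 1 describes all possible moments of degree at most three of a bivariate copula. The three regions of Section 1.1 are projections of $K$.

Up to $G$ and a positive factor, every linear form that is not a multiple of $r$ equals $a+kb+\lambda r$ with $0\le k\le1$. The next theorem therefore lists all sharp linear inequalities other than $|\rho|\le1$.

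**Theorem 2 (linear inequalities).** *Let $0\le k\le1$ and $\lambda\in\mathbb R$. The maximum of $a+kb+\lambda r$ over $K$ is attained by exactly one copula, and it equals*

$$
\begin{array}{lll}
\text{(i)}&\displaystyle \lambda+\frac{(1+k-\lambda)^4}{4(1+2k)^2}&\text{if } k\le\frac12,\quad -k\le\lambda\le1+k,\\[2.5ex]
\text{(ii)}&\displaystyle -\lambda+\frac{(1-k+\lambda)^4}{4(1-2k)^2}&\text{if } k<\frac12,\quad k-1\le\lambda\le-k,\\[2.5ex]
\text{(iii)}&\displaystyle \lambda+\frac{27(1+k-\lambda)^4}{128(1+k)^3}&\text{if } k\ge\frac12,\quad -\frac{1+k}3\le\lambda\le1+k,\\[2.5ex]
\text{(iv)}&|\lambda|&\text{otherwise.}
\end{array}
$$

**Corollary 3.** *A pair $(a,b)$ is a value of $(\nu-\rho,\ \nu^\top-\rho)$ if and only if*

$$
p+kq\le\frac{(1+k)^4}{4(1+2k)^2}\qquad\text{for all }k\in[0,\tfrac12].\tag{4}
$$

*In particular, every copula satisfies*

$$
|\nu-\nu^\top|+\tfrac23\,|\eta-\rho|\le\tfrac{27}{64},\tag{5}
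$$

*and the coefficient $\frac23$ cannot be increased.*

The case $k=0$ of (4) is the bound $\frac14$ of [8]. The case $k=\frac12$ gives (5), which strengthens the asymmetry bound of [8].

Call a copula $V$ a *boundary copula* if $\Theta(V)\in\partial K$.

**Theorem 4 (stability).** *For every copula $C$ there is a boundary copula $V$ with*

$$
\|C-V\|_\infty\le\Bigl(\tfrac12\operatorname{dist}(\Theta(C),\partial K)\Bigr)^{1/4}.
$$

*No such bound holds with an exponent larger than $\frac14$, whatever the constant.*

Theorem 7 in Section 6 gives the corresponding result for rankings of $n$ objects.

### 1.3 Method

We bound the variance of $X$ given $Z\le s$ separately for each $s$, and then complete a square. The principle that level-by-level optimizers solve a transport problem when they are nested is that of Chiappori, McCann and Pass [2]. Layer-cake and bathtub arguments also appear in [8, Lemma 2.3] and, for Blomqvist's beta, in [9].

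The $(\eta,\nu)$- and $(\rho,\eta)$-regions were obtained in [8, 9] from explicit Kantorovich potentials. We need no potentials. The optimal level sets are nested when $|k|\le\frac12$. At $k=\frac12$ the optimizer is symmetric, and this settles the remaining directions.

## 2. The key inequality

**Lemma 5.** *Let $h:\mathbb R\to[0,1]$ be measurable with $\int h=s>0$. Let $I$ be an interval of length $s$ with midpoint $m$, and put $\mu=\int_{\mathbb R\setminus I}h$. Then*

$$
\int(x-m)^2h(x)\,dx\ge\frac{s^3}{12}+\frac{s\mu^2}{2}.
$$

*Proof.* Apply the bathtub principle [4, Theorem 1.14] on $I$ and on its complement. On $I$ the mass is $s-\mu$, and the integral is smallest for the indicator of $\{|x-m|\le\frac{s-\mu}2\}$. Off $I$ the mass is $\mu$, and the integral is smallest for the indicator of $\{\frac s2<|x-m|\le\frac{s+\mu}2\}$. The total is therefore at least

$$
\frac{(s-\mu)^3}{12}+\frac{(s+\mu)^3-s^3}{12}=\frac{s^3}{12}+\frac{s\mu^2}2.\qquad\blacksquare
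$$

Fix a copula $C$. For $s\in(0,1]$, the measure $\mathbb P(X\in\cdot\,,\,Z\le s)$ has a density $h_s$ on $[0,1]$ with $0\le h_s\le1$ and $\int h_s=s$. Define

$$
\ell(s)=\mathbb E[X\mid Z\le s]-\frac s2,\qquad v(s)=\operatorname{Var}(X\mid Z\le s)-\frac{s^2}{12}.
$$

We have $\ell\ge0$, because $\int xh_s(x)\,dx\ge\int_0^sx\,dx$. We have $v\ge0$ by Lemma 5, with $m$ the conditional mean.

Write $1-Z=\int_0^1\mathbf 1\{Z\le s\}\,ds$ and $1-Z^2=\int_0^12s\,\mathbf 1\{Z\le s\}\,ds$. Fubini's theorem gives

$$
\begin{aligned}
1-\rho&=12\,\mathbb E[X(1-Z)]-2=12\int_0^1s\,\ell\,ds,\\
1-\nu^\top&=12\,\mathbb E[X(1-Z^2)]-3=24\int_0^1s^2\ell\,ds,\\
1-\nu&=12\,\mathbb E[X^2(1-Z)]-1=12\int_0^1s\,(\ell^2+s\ell+v)\,ds.
\end{aligned}\tag{6}
$$

By (2), the copula $V_{c,t}$ has $\ell(s)=c(t-s)_+$ and $v=0$. Its coefficients are therefore given by

$$
1-\rho=2ct^3,\qquad 1-\nu^\top=2ct^4,\qquad 1-\nu=c(1+c)t^4.\tag{7}
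$$

Define the affine functions

$$
D_{c,t}(r,a,b)=c^2t^4+\bigl(c+\tfrac12-2ct\bigr)(1-r)-a-\bigl(c-\tfrac12\bigr)b,\tag{8}
$$

and abbreviate $D_{c,t}(\Theta(C))$ to $D_{c,t}(C)$.

**Proposition 6.** *Let $c\ge0$ and $t\in[0,1]$. Then $D_{c,t}(C)\ge0$ for every copula $C$. If $c\le1$, then $D_{c,t}(V_{c,t})=0$ and*

$$
D_{c,t}(C)\ge4\,\|C-V_{c,t}\|_\infty^4.\tag{9}
$$

*Proof.* In terms of the three coefficients,

$$
D_{c,t}(C)=(1-\nu)+\bigl(c-\tfrac12\bigr)(1-\nu^\top)-2ct(1-\rho)+c^2t^4.
$$

By (6), this equals $12\int_0^1s\,[\ell^2+2c(s-t)\ell+v]\,ds+c^2t^4$. Since $12\int_0^ts(t-s)^2\,ds=t^4$, we obtain

$$
D_{c,t}(C)=12\int_0^1s\Bigl[\bigl(\ell-c(t-s)_+\bigr)^2+v+2c(s-t)_+\,\ell\Bigr]ds.\tag{10}
$$

All three terms are nonnegative. If $c\le1$, they all vanish for $V_{c,t}$.

Now let $c\le1$. Let $\Delta(x,s)$ be the value of $\mathbb P(X\le x,Z\le s)$ under $C$ minus its value under $V_{c,t}$. Then $\delta:=\max|\Delta|$ equals $\|C-V_{c,t}\|_\infty$. By (2),

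$$
\Delta(x,s)=\int_0^x(h_s-\mathbf 1_{I_s}).
$$

The positive and negative parts of $h_s-\mathbf 1_{I_s}$ both have mass $\mu_s:=\int_{[0,1]\setminus I_s}h_s$. Hence $|\Delta(x,s)|\le\mu_s$. Let $m_s$ be the midpoint of $I_s$. Lemma 5 gives, for every $x$,

$$
s\Bigl[\bigl(\ell-c(t-s)_+\bigr)^2+v\Bigr]=\int(y-m_s)^2h_s(y)\,dy-\frac{s^3}{12}\ge\frac s2\,\Delta(x,s)^2.
$$

Choose $(x_0,s_0)$ with $|\Delta(x_0,s_0)|=\delta$. The function $\Delta(x_0,\cdot)$ is a difference of two nondecreasing 1-Lipschitz functions, so it is 1-Lipschitz. It vanishes at $0$ and $1$, so $\delta\le s_0\le1-\delta$. By (10),

$$
D_{c,t}(C)\ge6\int_{s_0-\delta}^{s_0+\delta}s\,(\delta-|s-s_0|)^2\,ds=4s_0\delta^3\ge4\delta^4.\qquad\blacksquare
$$

## 3. Proof of Theorem 1

The statement for $|r|\ge1$ follows from $1\mp\rho=6\,\mathbb E[(\bar X\mp\bar Z)^2]$. From now on let $|r|<1$.

**Reduction.** If $ab\ne0$, the numbers $R,p,q$ are invariant under (1). If $ab=0$, then (3) reduces to $4p\le1-r^2$ for either choice $R=1\pm r$. So (3) and its equality case are $G$-invariant. We may therefore assume $a\ge b\ge0$, so that $p=a$, $q=b$ and $R=1-r>0$.

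Whenever $b<R$, put

$$
t=1-\frac bR\in(0,1],\qquad c=\frac R{2t^3}=\frac{R^4}{2(R-b)^3},\qquad a^*=\frac{R+b}2-\frac{R^4}{4(R-b)^2}.
$$

Substituting $R=2ct^3$ and $R-b=2ct^4$ in (8) gives

$$
D_{c,t}(r,a,b)=\frac{R+b}2-c^2t^4-a=a^*-a.\tag{11}
$$

If (3) holds, then $0<R+b-2a\le R-b$. This has two consequences.

- Inequality (3) is equivalent to the two conditions $b<R$ and $a\le a^*$. It is an equality exactly when $a=a^*$.
- Inequality (3) implies $R^4\le2(R-b)^3$, that is, $c\le1$.

**Necessity.** Let $(r,a,b)=\Theta(C)$. Since $R>0$ and $\ell\ge0$, the first two lines of (6) show that $R-b=1-\nu^\top>0$. Proposition 6 and (11) give $a\le a^*$.

**Sufficiency.** Suppose (3) holds. Then $c\le1$, and (7) gives $\Theta(V_{c,t})=(r,a^*,b)$. The section of $K$ at $r$ is convex. It is invariant under $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(-a,-b)$. It therefore contains $\pm(e,e)$, where $e=(a^*+b)/2\ge b$, and so it contains $(b,b)$. Since $b\le a\le a^*$, it contains $(a,b)$.

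**Part 1.** Suppose $a=a^*$. Increasing $a$ leaves $K$, so the point lies on $\partial K$. Any copula $C$ attaining it has $D_{c,t}(C)=0$ by (11), and so $C=V_{c,t}$ by (9).

**Part 2.** Strict inequality in (3) is an open condition. This is clear when $ab\ne0$. When $ab=0$, the inequality is strict for both choices of $R$, so it again persists nearby. Hence a point $y$ at which (3) is strict is interior.

For small $\varepsilon>0$ there is then a copula $C'$ with $\Theta(C')=y/(1-\varepsilon)$. Every mixture $C_0$ of $\Pi$ and $(M+W)/2$ has $\Theta(C_0)=0$. So all the copulas $(1-\varepsilon)C'+\varepsilon C_0$ attain $y$.

**Part 3.** Suppose a boundary point is the midpoint of $\Theta(C_1)$ and $\Theta(C_2)$. By uniqueness, after applying a symmetry we have $(C_1+C_2)/2=V_{c,t}$ for some $c,t$. Then $Z=T_{c,t}(X)$ almost surely under both $C_1$ and $C_2$, so $C_1=C_2$. Every boundary point is thus extreme, and $K$ is strictly convex.

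For the volume, use the coordinates $(R,t,a)$ in the wedge. We have $b=R(1-t)$, so $dr\,db=R\,dR\,dt$. The condition $c\le1$ means $R\le2t^3$. The coordinate $a$ ranges over an interval of length $a^*-b=\frac{Rt}2-\frac{R^2}{4t^2}$. Hence

$$
\operatorname{vol}K=8\int_0^1\!\int_0^{2t^3}\Bigl(\frac{Rt}2-\frac{R^2}{4t^2}\Bigr)R\,dR\,dt=8\int_0^1\frac{t^{10}}3\,dt=\frac8{33}.\qquad\blacksquare
$$

The change of coordinates from $(r,a,b)$ to $(\rho,\nu,\nu^\top)$ has determinant 1, so the volume is the same in both systems.

## 4. Linear inequalities

**Proof of Theorem 2.** First let $-\frac12<k\le\frac12$ and $-k\le\lambda\le1+k$. Put

$$
c=k+\tfrac12\in(0,1],\qquad t=\frac{1+k-\lambda}{1+2k}\in[0,1].
$$

Then (8) becomes

$$
D_{c,t}(r,a,b)=\lambda+c^2t^4-(a+kb+\lambda r).
$$

By Proposition 6, the maximum is $\lambda+c^2t^4$, and only $V_{c,t}$ attains it. For $k\ge0$ this is (i). The symmetry $X\mapsto1-X$ replaces $(k,\lambda)$ by $(-k,-\lambda)$, so the case $k\le0$ gives (ii).

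For (iii), put

$$
t=\frac{3(1+k-\lambda)}{4(1+k)}\in[0,1],\qquad\alpha=\frac{4-2k}3>0,\qquad\beta=\frac{4k-2}3\ge0.\tag{12}
$$

Then $\alpha+\frac\beta2=1$, $\frac\alpha2+\beta=k$ and $\alpha+\beta=\frac23(1+k)$. Hence

$$
\alpha D_{1,t}(r,a,b)+\beta D_{1,t}(r,b,a)=\lambda+\tfrac23(1+k)t^4-(a+kb+\lambda r).
$$

Both terms on the left are nonnegative on $K$. Both vanish for $V_{1,t}$, because this copula equals its transpose. The first vanishes for no other copula. This proves (iii).

For fixed $k$, cases (i)–(iii) cover an interval of values of $\lambda$ containing $0$. The unique maximizer is $M$ at the right endpoint and $W$ at the left endpoint. Moving $\lambda$ beyond an endpoint adds a positive multiple of $r$ or of $-r$, respectively, which the same copula maximizes. This proves (iv). $\blacksquare$

This proof writes every supporting inequality of $K$ as a nonnegative combination of inequalities $D_{c,t}\circ g\ge0$, with $g\in G$, and $1\pm r\ge0$. The last two are themselves such combinations, by symmetry and the identity

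$$
2(1-r)=D_{1/2,0}(r,a,b)+D_{1/2,0}(r,-a,-b).
$$

The set $K$ is convex, and it is compact because the set of copulas is compact. It follows that

$$
K=\bigl\{y\in\mathbb R^3: D_{c,t}(gy)\ge0\text{ for all }g\in G\text{ and }c,t\in[0,1]\bigr\}.\tag{13}
$$

**Proof of Corollary 3.** Take $\lambda=0$ in Theorem 2. The projection of $K$ to the $(a,b)$-plane is then described by (4) together with $p+kq\le\frac{27}{128}(1+k)$ for $k\in[\frac12,1]$. The latter inequalities follow from the case $k=\frac12$, since $(p+kq)/(1+k)$ is nonincreasing in $k$.

Let $\gamma\in[\frac13,1]$ and $k=\frac{1-\gamma}{1+\gamma}\in[0,\frac12]$. Then

$$
|\nu-\nu^\top|+2\gamma|\eta-\rho|=|a-b|+\gamma|a+b|\le(p+q)+\gamma(p-q)=\frac{2(p+kq)}{1+k}.
$$

Equality holds when $ab\le0$, which can be arranged by a symmetry. The maximum of the left side over all copulas is therefore

$$
\frac{(1+k)^3}{2(1+2k)^2}.
$$

This equals $\frac{27}{64}$ at $k=\frac12$, that is, at $\gamma=\frac13$. It is strictly larger for $k<\frac12$, since its logarithmic derivative is $\frac{2k-1}{(1+k)(1+2k)}$. $\blacksquare$

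**Remark (the known extremizers).** Up to symmetry, the extremizers of the three known regions lie on three curves in the $(c,t)$-square.

- The case $k=0$ gives $c=\frac12$. By (7), $1-\nu=\frac34(1-\rho)^{4/3}$, as in [8, Theorem 1.1].
- The case $k=1$ gives $c=1$ and $1-\eta=2^{-1/3}(1-\rho)^{4/3}$, as in [9, Theorem 1.1].
- The forms $\nu-\kappa\nu^\top$ used for [8, Theorem 1.2] give $c=1$ and $t=\frac3{2(1+\kappa)}$ when $\frac12\le\kappa\le2$. For $\kappa>2$ they reduce to $(k,\lambda)=(\frac1\kappa,1-\frac1\kappa)$, which gives $2c(1-t)=1$. These are the families $A_w$ and $B_b$ of [8]. The change of regime found there is the passage from (iii) to (i).

## 5. Proof of Theorem 4

Let $y=\Theta(C)$, let $y'$ be a nearest point of $\partial K$, and put $d=|y-y'|$. For $c,t\in[0,1]$, the gradient of $D_{c,t}$ has squared norm at most $\frac94+1+\frac14<4$. So the functions in (13) form a compact family of 2-Lipschitz functions.

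One of them, say $D_{c,t}\circ g$, vanishes at $y'$, since otherwise $y'$ would be interior. Thus $D_{c,t}(gC)\le2d$. The copula $V=g^{-1}V_{c,t}$ is a boundary copula, because $\Theta(V)$ lies on the same supporting plane. By (9), $4\|C-V\|_\infty^4\le2d$. This is the stated bound.

For sharpness, define $C_\varepsilon$ as follows. With probability $\varepsilon$, the pair $(X,Z)$ is uniform on $[0,\varepsilon]^2$. Otherwise $X=Z$ is uniform on $[\varepsilon,1]$. Then

$$
1-\nu(C_\varepsilon)=12\,\mathbb E[X^2(X-Z)]=\varepsilon^4.
$$

Since $r+a\le1$ on $K$, we get $\operatorname{dist}(\Theta(C_\varepsilon),\partial K)\le\varepsilon^4$.

Divide $[0,\varepsilon]^2$ into a $7\times7$ grid. By Theorem 1, a boundary copula $V$ is supported on at most three segments. Each segment meets at most 13 of the 49 open cells. Some cell therefore has mass $0$ under $V$ and mass $\varepsilon/49$ under $C_\varepsilon$. The mass of a rectangle is a signed sum of four values of the copula, so

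$$
\|C_\varepsilon-V\|_\infty\ge\varepsilon/196.
$$

Letting $\varepsilon\to0$ rules out every exponent above $\frac14$. $\blacksquare$

## 6. Rankings of $n$ objects

Let $n\ge3$, and count ranks from the bottom, so that $n$ is the leading place. Two rankings without ties correspond to a permutation $\sigma$ of $\{1,\dots,n\}$. The sample coefficients are

$$
\rho_n=1-\frac{12}{n^3-n}\sum_i i\,(i-\sigma(i)),\qquad
\nu_n=1-\frac{12}{(n+1)(n^3-n)}\sum_i i^2(i-\sigma(i)),
$$

and $\nu_n^\top(\sigma)=\nu_n(\sigma^{-1})$. Put

$$
\Theta_n(\sigma)=(\rho_n,a_n,b_n)=(\rho_n,\ \nu_n-\rho_n,\ \nu_n^\top-\rho_n),
$$

and let $K_n$ be the convex hull of these points. With $\bar i=i-\frac{n+1}2$,

$$
\rho_n=\frac{12}{n^3-n}\sum_i\bar i\;\overline{\sigma(i)},\qquad a_n=\frac{12}{(n+1)(n^3-n)}\sum_i\bar i^{\,2}\,\overline{\sigma(i)}.\tag{14}
$$

So $G$, acting by reversal of either ranking and by inversion, again transforms $\Theta_n$ by (1).

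For $c\in[0,1]$ and $\tau\in\mathbb R$ put

$$
N_j=\lfloor\tau-cj\rfloor,\qquad L_j=\min\{n-j,\ \max\{0,N_j\}\}\qquad(1\le j\le n).
$$

Then $L_j-L_{j+1}\in\{0,1\}$ and $L_n=0$. Hence the sets $J_j=\{L_j+1,\dots,L_j+j\}$ are nested. There is a unique permutation $\sigma_{c,\tau}$ with $\{i:\sigma_{c,\tau}(i)\le j\}=J_j$ for all $j$.

**Theorem 7.** *Let $n\ge3$.*

1. *$K_n\subset K$. Thus the inequalities of Theorem 1, Theorem 2 and Corollary 3 hold for the sample coefficients, with no error term.*
2. *The vertices of $K_n$ are exactly the points $\Theta_n(g\sigma_{c,\tau})$ with $g\in G$, $c\in[0,1]$ and $\tau\in\mathbb R$. Each is attained by exactly one permutation.*
3. *With $m=\lfloor(3n+2)/4\rfloor$,*
$$\max_\sigma|\nu_n-\nu_n^\top|=\frac{4(n-m)(m^3-m)}{(n+1)(n^3-n)}.$$
4. *With $\varphi$ denoting Euler's totient function, the number of vertices of $K_n$ is*
$$2+4\sum_{i=1}^{n-2}\binom{n-i}2\varphi(i).$$

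**Proof of part 1.** Let $I$ be uniform on $\{1,\dots,n\}$, let $Y$ be uniform on $[-\frac12,\frac12]$, and let $S$ be a random sign with mean $\rho_n$. Take these independent, and set

$$
\bar X=\frac{\bar I+Y}n,\qquad\bar Z=\frac{\overline{\sigma(I)}+SY}n.
$$

Both variables are uniform on $[-\frac12,\frac12]$. Expanding the moments and using (14) gives

$$
\Theta=(\rho_n,\ \theta a_n,\ \theta b_n),\qquad\theta=\frac{(n+1)^2(n-1)}{n^3}>1.
$$

Since $(\rho_n,0,0)\in K$, convexity gives $\Theta_n(\sigma)\in K$.

**Proof of part 2.** Put

$$
f_{k,\mu}(\sigma)=\sum_i i\,\sigma(i)\,\bigl(i+k\sigma(i)-\mu\bigr).
$$

For fixed $k$ and varying $\mu$, these are the functions $a_n+kb_n+\lambda\rho_n$ with $\lambda\in\mathbb R$, up to positive factors and additive constants.

Let $|k|\le\frac12$. Put $c=k+\frac12$, $\tau=(\mu-k)/2$ and $m_j=\tau-kj$. Summing over $j$ first gives

$$
\sum_{j=1}^{n-1}\ \sum_{i:\,\sigma(i)\le j}(i-m_j)^2=\text{const}-f_{k,\mu}(\sigma).
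$$

The $j$-th inner sum is smallest when $\{i:\sigma(i)\le j\}$ consists of $j$ elements of $\{1,\dots,n\}$ nearest to $m_j$. Since $m_j-\frac j2=\tau-cj$, the set $J_j$ is such a set. It is the only one if $\tau-cj\notin\mathbb Z$.

Hence $\sigma_{c,\tau}$ maximizes $f_{k,\mu}$, and it is the only maximizer if no $\tau-cj$ is an integer. This last condition can be arranged by increasing $\tau$ slightly, which does not change $\sigma_{c,\tau}$. So each listed point is a vertex attained by exactly one permutation.

For the converse, note that $\sigma_{1,\tau}$ is one of the block reversals $\omega_m$, $1\le m\le n$, defined by

$$
\omega_m(i)=m+1-i\quad(i\le m),\qquad\omega_m(i)=i\quad(i>m).
$$

These are involutions. So for every $\mu$, a single $\omega_m$ maximizes both $f_{1/2,\mu}(\sigma)$ and $f_{1/2,\mu}(\sigma^{-1})$. For $\frac12\le k\le1$ and $\alpha,\beta$ as in (12), it then also maximizes

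$$
\alpha f_{1/2,\mu}(\sigma)+\beta f_{1/2,\mu}(\sigma^{-1})=f_{k,(\alpha+\beta)\mu}(\sigma).
$$

Thus every linear form that is not a multiple of $r$ attains its maximum over $K_n$ at a listed point. Every vertex is the unique maximizer of some such form, so there are no other vertices.

**Proof of part 3.** By symmetry, $\max|a_n-b_n|=\max(a_n+b_n)$. This is the case $k=1$ above, so the maximum is attained by some $\omega_m$. We have

$$
\sum_i i\,(i-\omega_m(i))=\frac{m^3-m}6,\qquad\sum_i i^2(i-\omega_m(i))=\frac{(m+1)(m^3-m)}6.
$$

Hence for $\omega_m$,

$$
a_n=b_n=\frac{2(n-m)(m^3-m)}{(n+1)(n^3-n)}.
$$

Replacing $m$ by $m+1$ changes $(n-m)(m^3-m)$ by $m(m+1)(3n-4m-2)$. So $m=\lfloor(3n+2)/4\rfloor$ is optimal.

**Proof of part 4.** Call a binary word of length $m$ *mechanical* if it equals $(N_j-N_{j+1})_{j=1}^m$ for some $c\in[0,1]$ and $\tau\in\mathbb R$. These words are the finite factors of Sturmian words. The class is closed under taking prefixes and under exchanging the two letters. The number of mechanical words of length $m$ is

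$$
s(m)=1+\sum_{i=1}^m(m-i+1)\varphi(i);
$$

see [7] and [5, Chapter 2].

Let $\mathcal F$ be the set of all permutations $\sigma_{c,\tau}$. Encode each one injectively by the word $(L_j-L_{j+1})_{j=1}^{n-1}$. We claim that the words obtained are exactly those consisting of a mechanical word followed by a constant word, where either part may be empty.

Indeed, as long as $0<L_j<n-j$, we have $L_j=N_j$ and $L_{j+1}=N_{j+1}$. Once $L_j=0$, all remaining letters are $0$. Once $L_j=n-j$, all remaining letters are $1$. Conversely, take a mechanical word of length $m\le n-1$. Shifting $\tau$ by an integer so that $N_{m+1}=0$ appends zeros to it, and shifting so that $N_{m+1}=n-m-1$ appends ones. This proves the claim.

A nonconstant word therefore occurs if and only if deleting its maximal constant suffix leaves a mechanical word. The remaining word has length between $1$ and $n-2$, and it determines the original word. So $\mathcal F$ consists of the two monotone permutations and $\sum_{m=1}^{n-2}s(m)$ others.

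The reversal $i\mapsto n+1-i$ exchanges the letters, so it preserves $\mathcal F$. The $G$-images of $\mathcal F$ thus form four families. In $\mathcal F$ itself, $\sigma$ is valley-shaped, meaning that it decreases and then increases. In the other three, respectively, $\sigma$ is peak-shaped, $\sigma^{-1}$ is valley-shaped, and $\sigma^{-1}$ is peak-shaped.

A nonmonotone permutation cannot be both valley-shaped and peak-shaped. So it lies in at most two families, and only four pairs of families can share it. These four pairs are equivalent under $G$.

If $\sigma$ and $\sigma^{-1}$ are both valley-shaped, then $\sigma$ is a block reversal. To see this, note that if $\sigma(n)=n$, we can delete $n$ and use induction. Otherwise $\sigma(1)=n$ and $\sigma^{-1}(1)=n$, so $\sigma$ is decreasing. Conversely, every block reversal lies in $\mathcal F$ and is its own inverse. Each of the four pairs therefore shares exactly $n-2$ nonmonotone permutations. By part 2, the number of vertices is

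$$
2+4\sum_{m=1}^{n-2}s(m)-4(n-2)=2+4\sum_{i=1}^{n-2}\binom{n-i}2\varphi(i).\qquad\blacksquare
$$
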